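\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Linear law of thermal friction in vortex decay of turbulent Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments and simulations have indicated that the inverse half-life $\Gamma$ of the vortex number in a turbulent condensate is proportional to the thermal friction coefficient $\alpha$ [Phys.~Rev.~A {\bf 94}, 033612 (2016)]. We derive this relation from the deterministic point-vortex equations with random initial positions, without assuming ergodicity or a rate equation. In a periodic box and in a soft-edged trap, we prove upper and lower bounds on $\Gamma/\alpha$ that hold with high probability and are independent of $\alpha$ and of the core size. They apply above a threshold friction that vanishes with the core size. For $N$ vortices with small cores in a box of area $\pi R^2$, $\Gamma$ exceeds $(16/e)\alpha\hbar N/mR^2$ by a given factor only with probability exponentially small in $N$. Above the same threshold, evaporative heating stays bounded as the cores shrink. For the hard-wall trap used in the simulations, we prove that the late-time decay rate is exactly $2\alpha\hbar/mR^2$ for every $\alpha>0$.
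\end{abstract}

\maketitle

\section{Introduction}

Turbulence in a highly oblate Bose-Einstein condensate (BEC) is carried by a two-dimensional gas of vortices and antivortices. The gas relaxes through pair annihilation and loss at the boundary~\cite{Kwon14}. Annihilation can leave the surviving vortices with more energy per vortex, a process called evaporative heating~\cite{Simula14}. This drives them toward the clustered states predicted by Onsager~\cite{Onsager49}, which have now been observed~\cite{Clusters19}.

At finite temperatures, the thermal cloud exerts friction on the vortices. The dimensionless friction coefficient $\alpha$ has been measured~\cite{Moon15} and calculated microscopically~\cite{Mehdi23}. Kim, Kwon, and Shin~\cite{Kim16} compared two experiments with point-vortex simulations and found that the vortex decay rate $\Gamma$ is nearly proportional to $\alpha$. They also found that weak friction suppresses clustering, and asked how cold a sample must be for clusters to form. Other numerical studies have fitted rate equations with up to four-body terms and examined the competition between heating and damping~\cite{Billam15,Groszek16,Karl17,Baggaley18,Groszek20}.

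The question addressed here is whether the linear law follows from the equations of motion. It cannot be obtained by rescaling time, because only a small part of the vortex velocity is proportional to $\alpha$. During a half-life, each vortex is scattered of order $1/\alpha$ times. These encounters could conceivably turn the law into $\alpha\ln(1/\alpha)$ or a fractional power of $\alpha$.

In this paper, we show that this does not happen in a periodic box or in a soft-edged trap. The argument rests on two facts. Friction expands phase-space volume at a rate proportional to $\alpha$. For small cores, the flux of volume into annihilation is also proportional to $\alpha$. Together they bound the probability of every decay history, however chaotic the motion is. The same bound limits evaporative heating and gives the exact late-time decay rate in the hard-wall trap of Ref.~\cite{Kim16}.

Section~II reviews the earlier results. Section~III defines the model, derives the bound on decay histories, and applies it to the decay rate and to heating. Section~IV summarizes the findings and their limits.

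\section{Previous results}

\subsection{Vortex decay rate}

Kim {\it et al.}~\cite{Kim16} defined $\Gamma=1/t_h$, where $t_h$ is the time needed for the vortex number $N_v$ to fall from $N=32$ to $N/2$. Their simulations used a flat trap of radius $R=76~\mu$m, an annihilation distance $d=0.6~\mu$m, and initial separations larger than $d_0=2.1~\mu$m. They obtained $\Gamma/\alpha\approx38$~s$^{-1}$. The lifetime of an isolated dipole gave them the estimate $\Gamma/\alpha\sim\hbar N/mR^2\approx15$~s$^{-1}$, where $m$ is the atomic mass. Langevin's recombination theory~\cite{Langevin03}, which neglects correlations, gives $2\hbar N/mR^2$ for the same ratio.

Analytical results are available for two damped vortices in a periodic box~\cite{Aswathy26}, for expanding clusters of one sign~\cite{Stockdale20}, and for collision times of well-isolated defects in the purely dissipative flow~\cite{Hudson17}. We know of no published bounds for a many-vortex gas of both signs that remain uniform at weak friction.

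\subsection{Phase-space arguments}

Three older ideas enter our analysis. Wigner bounded reaction rates by a one-way flux in phase space~\cite{Wigner37}. Volume estimates show that singular trajectories form a set of measure zero~\cite{Aizenman78,Durr82}. In the theory of gravitational allocation, the constant divergence of a Coulomb gradient flow gives an exponential law for the capture time of a test particle by fixed charges~\cite{Allocation,Holden21}. We combine these ideas for a gas in which all charges move, the conservative motion dominates, and particles are removed successively.

\section{Analysis}

\subsection{Dissipative point-vortex model}

We measure lengths in units of $R$ and times in units of $mR^2/\hbar$. Vortices with signs $s_i=\pm1$ obey
\begin{align}
\dot{\mathbf r}_i&=-(\alpha+s_iJ)\nabla_iH,\label{eom}\\
H&=\sum_{i<j}s_is_jG(\mathbf r_i,\mathbf r_j)+\sum_iV(r_i),
\end{align}
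where $J=\hat{\mathbf z}\times$ and $\alpha>0$. A vortex and an antivortex are removed when their distance reaches $d\le1/4$. Between removals, $\dot H=-\alpha\sum_i|\nabla_iH|^2\le0$. We consider three geometries.

{\it Periodic box.} The domain is a square torus of area $\pi$, with $V=0$ and $-\nabla^2G=2\pi\delta-2$~\cite{Weiss91}.

{\it Hard-wall trap.} The domain is the unit disk. In complex coordinates,
\begin{equation}
G(z,z')=\ln\frac{|1-z\bar z'|}{|z-z'|},\label{green}
\end{equation}
and $V=\frac12\ln(1-r^2)$. A vortex is also removed when it comes within $d$ of its image, that is, at the radius $a$ with $1/a-a=d$. This is the model of Ref.~\cite{Kim16}.

{\it Soft-edged trap.} We keep Eq.~\eqref{green}, but let a lone vortex precess at a finite frequency $\Omega(r)$, as in particle models of harmonically trapped BECs~\cite{Middelkamp11}. Thus $V'=-r\Omega$ and $V(0)=0$, where $\Omega$ is a smooth, positive, nondecreasing function of $r^2$ on $[0,1]$. Vortices are removed at $a=1$. For example, $\Omega=1/(1+w-r^2)$ rounds off the hard-wall frequency $1/(1-r^2)$ over an edge of width of order $w$.

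In the traps we write $\Omega_0=\Omega(0)$ and $\Omega_1=\Omega(a)$. For the box we set $\Omega_0=1$ and $\Omega_1=0$. The letter $C$ denotes constants that depend only on the geometry, including the function $\Omega$ of the soft-edged trap.

Initially there are $N/2$ vortices of each sign, with $N$ a multiple of four. For any set of $n$ labeled vortices, let $d\mu=\prod_i d^2r_i/\pi$. Let $U$ be the open set of configurations with distinct positions in which no removal condition is met. We assume only that the initial distribution is carried by $U$ and has density at most $\rho_0$ with respect to $\mu$.

The {\it standard ensemble} is the uniform distribution on the part of $U$ where all separations exceed some $d_0\ge d$. In the box and the soft-edged trap it has $\rho_0\le(1-N^2d_0^2/2)^{-1}\le2$ when $Nd_0\le1$.

\subsection{Probability of a decay history}

Let $\mathbf b$ be the velocity field of Eq.~\eqref{eom} in the $2n$-dimensional phase space. Its conservative part has no divergence, so $\nabla\cdot\mathbf b=-\alpha\sum_i\nabla_i^2H$. In the box, neutrality gives
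\begin{equation}
\nabla\cdot\mathbf b=-2\alpha\sum_{i\ne j}s_is_j=2\alpha n .
\end{equation}
In the traps, $G$ is harmonic and $\nabla\cdot\mathbf b=\alpha\sum_i[2\Omega(r_i)+r_i\Omega'(r_i)]$. In all cases, therefore,
\begin{equation}
\nabla\cdot\mathbf b\ge\gamma n,\qquad\gamma\equiv2\alpha\Omega_0.\label{div}
\end{equation}

Denote the flow by $\Phi_t$, and let $T(X)$ be the lifetime in $U$ of the trajectory starting at $X$. Each removal channel $c$, meaning a labeled pair or a labeled vortex at the edge, has a surface $\Sigma_c\subset\partial U$. Let $b_+$ be the positive part of the outward normal velocity on it.

\begin{lemma}
For almost every $X$ with $T<\infty$, the trajectory ends at distinct positions and crosses exactly one surface $\Sigma_c$ transversally. For nonnegative functions $\psi$,
\begin{equation}
\int_{T>t}\psi(\Phi_tX)\,dX\le e^{-\gamma nt}\int_U\psi\,dX,\label{stay}
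\end{equation}
and
\begin{multline}
\int_{{\rm exit\ by\ }c}\psi(T,\Phi_TX)\,dX\\
\le\int_0^\infty dt\,e^{-\gamma nt}\int_{\Sigma_c}\psi(t,Y)\,b_+\,dS(Y).\label{exit}
\end{multline}
\end{lemma}

{\it Proof.} On $\{T>t\}$, the map $\Phi_t$ is injective and has Jacobian at least $e^{\gamma nt}$. This gives Eq.~\eqref{stay}.

We next exclude coincidences. The function $G$ is bounded below, the opposite-sign terms and $V$ are bounded on $U$, and $H$ does not increase. Hence each like-sign $G(\mathbf r_i,\mathbf r_j)$ is bounded along a trajectory. In the box and the hard-wall trap, this keeps the vortices apart.

In the soft-edged trap, the identity
\begin{equation}
|1-z\bar z'|^2=|z-z'|^2+(1-|z|^2)(1-|z'|^2)\label{id}
\end{equation}
shows that two vortices could still meet at the edge. Put $\delta=|\mathbf r_i-\mathbf r_j|+1-r_i$. It vanishes on a set of codimension three, so $1/\delta\in L^{7/3}(U)$. The velocity has only inverse-distance singularities, so $|\mathbf b|\in L^{7/4}(U)$. By H\"older's inequality, $|\mathbf b|/\delta$ is integrable. Equation~\eqref{stay} then gives $\int_0^T|\mathbf b|\delta^{-1}dt<\infty$ for almost every $X$. Thus $\ln\delta$ stays bounded, and such meetings do not occur.

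Almost every trajectory with $T<\infty$ therefore ends on a removal surface, at a point where $\mathbf b$ is smooth. Two such surfaces intersect in codimension two, so the trajectories that reach an intersection fill zero volume. Finally, the map $(t,Y)\mapsto\Phi_{-t}Y$ has Jacobian $b_+\exp(-\int\nabla\cdot\mathbf b\,dt)$ at exit points. Tangential exits have zero Jacobian and fill zero volume by Sard's theorem. Changing variables on the remaining set gives Eq.~\eqref{exit}. $\square$

For fixed positions $X'$ of the survivors, define $F_c(X')$ by integrating the flux $b_+dS$ over the coordinates of the removed vortices, with a factor $1/\pi$ for each of them. Put $\ell=\ln(1/d)$ and
\begin{equation}
\alpha_*=\begin{cases}Nd^2\ell&\text{(box)},\\ (1+Nd)\,d\ell&\text{(soft-edged trap)}.\end{cases}\label{astar}
\end{equation}

\begin{lemma}
In the box and the soft-edged trap, every pair channel satisfies $F_c\le4\alpha q$ for all $X'$, where
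\begin{equation}
q=1+C\left[(N+\ell)d+\alpha_*/\alpha\right].\label{q}
\end{equation}
In the soft-edged trap, an edge channel satisfies $F_c\le2\alpha(\Omega_1+n_\sigma)$, where $n_\sigma$ counts the vortices with the sign $\sigma$ of the exiting one.
\end{lemma}

{\it Proof.} Place the vortex and the antivortex at $\mathbf x_\pm=\mathbf y\pm\mathbf u/2$, a change of variables with unit Jacobian. On $\Sigma_c$ we have $\mathbf u=d\,\hat{\mathbf u}(\theta)$, and
\begin{align}
F_c&=\frac d{\pi^2}\int d^2y\,d\theta\,(-\dot{\mathbf u}\cdot\hat{\mathbf u})_+,\label{flux}\\
\dot{\mathbf u}&=-\alpha(\nabla_+-\nabla_-)H-J(\nabla_++\nabla_-)H.\label{udot}
\end{align}
Write $G(\mathbf x_+,\mathbf x_-)=-\ln u+h$. The part of $H$ that involves the pair is
\begin{multline}
\ln u+\sum_js_j[G(\mathbf x_+,\mathbf r_j)-G(\mathbf x_-,\mathbf r_j)]\\
+[V(x_+)+V(x_-)-h].
\end{multline}
We estimate the three contributions in turn.

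The term $\ln u$ drops out of the conservative part of Eq.~\eqref{udot}. It gives the inward speed $2\alpha/d$ and contributes at most $4\alpha$ to $F_c$.

For the second term, we use $|\nabla G|\le C/r$ and $|\nabla\nabla G|\le C/r^2$ at separation $r$. In the disk these follow from Eq.~\eqref{id}. Vortex $j$ enters the frictional part through $\nabla G(\mathbf x_+,\mathbf r_j)+\nabla G(\mathbf x_-,\mathbf r_j)$, whose modulus has $\mathbf y$ integral at most $C$. It enters the conservative part through the difference of the same two gradients. This difference is at most $Cd/|\mathbf y-\mathbf r_j|^2$ for $|\mathbf y-\mathbf r_j|\ge d$, and its integral over the remaining disk is at most $Cd$. All other vortices together thus add at most $CNd(\alpha+d\ell)$ to $F_c$.

In the box, the third term is a smooth function of $\mathbf u$ alone. It has no conservative contribution and adds at most $C\alpha d$. In the trap, $|\nabla V|\le C$ and $|\nabla_\pm h|\le1/\max(d,1-x_\pm)$, so it adds at most $C(1+\alpha)d\ell$. This proves the pair bound.

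At the edge, $G=0$ and $V$ is constant, so the conservative velocity is tangential. The outward speed is $\alpha[\Omega_1-\sigma\sum_js_j\partial_rG(\mathbf r,\mathbf r_j)]$. Each $-\partial_rG$ is a positive Poisson kernel with integral $2\pi$. We drop the opposite-sign terms, integrate over the edge, and divide by $\pi$ to obtain the edge bound. $\square$

Let $f_c$ denote these upper bounds on $F_c$. With $n=n_++n_-$, we have $4qn_+n_-+2n_+^2+2n_-^2\le2qn^2$. Summing over channels therefore gives
\begin{equation}
\sum_cf_c\le\gamma nD,\qquad D\equiv\frac{qN+\Omega_1}{\Omega_0}\ge1.\label{D}
\end{equation}

Now specify the first $k$ channels $c_1,\dots,c_k$. Let $t_j$ be the removal times and $n_j$ the numbers of survivors, with $t_0=0$ and $n_0=N$. The joint distribution of these times and of the configuration $X$ just after $t_k$ satisfies
\begin{equation}
dP\le\rho_0\,d\mu(X)\prod_{j=1}^kf_{c_j}e^{-\gamma n_{j-1}(t_j-t_{j-1})}\,dt_j.\label{hist}
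\end{equation}
For $k=0$ this is our assumption on the initial state. Given Eq.~\eqref{hist} for $k$, we apply Eq.~\eqref{exit} to the factor $d\mu(X)$ and integrate out the next removed vortices. This replaces $d\mu(X)$ by at most $f_ce^{-\gamma n_k(t_{k+1}-t_k)}dt_{k+1}\,d\mu(X')$, which completes the induction. Since each new distribution has a density, Lemma~1 also shows that the whole history is almost surely well defined.

Equation~\eqref{hist} allows arbitrary correlations among the survivors. Only the bounding measure factorizes.

By Eq.~\eqref{stay}, requiring no further removal before time $t$ adds a factor $e^{-\gamma n_k(t-t_k)}$. The exponentials then combine into $\exp(-\gamma\int_0^tN_v\,dt')$. If $n_k\ge n$, this integral is at least $nt+\sum_jt_j$. Summing over channels with Eq.~\eqref{D} and integrating over the ordered times, we obtain
\begin{equation}
P[N_v(t)\ge n]\le\rho_0\,e^{-n\gamma t}\sum_{k=0}^{N-n}\frac{(ND)^k}{k!}.\label{tail}
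\end{equation}

\subsection{Linear dependence of the decay rate on friction}

Let $t_h$ be the first time at which $N_v\le N/2$, and let $\Gamma=1/t_h$.

\begin{theorem}
In the box and the soft-edged trap, for all $\alpha>0$ and $x>0$,
\begin{align}
P(\Gamma\ge x\alpha)&\le\rho_0\,(B/x)^{N/4},\label{fast}\\
P(\Gamma<x\alpha)&\le\rho_0\left(2eD\,e^{-2\Omega_0/x}\right)^{N/2}.\label{slow}
\end{align}
Here $B=16qN/e$ in the box and $B=8e(qN+\Omega_1)$ in the trap.
\end{theorem}

{\it Proof.} Set $t=1/(x\alpha)$ and $k=N/4$. The event $t_h\le t$ requires $t_k\le t$. We drop the exponentials in Eq.~\eqref{hist} and find
\begin{equation}
P(t_k\le t)\le\rho_0\frac{(\gamma NDt)^k}{k!}\le\rho_0(4e\gamma Dt)^k,
\end{equation}
which is Eq.~\eqref{fast} for the trap. In the box there are exactly $[(2k)!/k!]^2$ ordered choices of $k$ pairs, so
\begin{equation}
P(t_k\le t)\le\rho_0\binom{2k}{k}^2k!\,(4\alpha qt)^k.
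\end{equation}
The inequalities $\binom{2k}k\le4^k/\sqrt{\pi k}$ and $k!\le e\sqrt k\,(k/e)^k$ bound the combinatorial factor by $(16k/e)^k$. This gives the stated $B$.

For Eq.~\eqref{slow}, we use Eq.~\eqref{tail} with $n=N/2$, together with $\sum_{k\le K}z^k/k!\le(ez/K)^K$ for $z\ge K$. $\square$

For $\alpha\ge\alpha_*$ and $Nd\le1$, the factor $q$ is bounded by a geometric constant. Given any $\eta>0$, there are then positive numbers $x_1$ and $x_2$ such that, in physical units,
\begin{equation}
x_1\,\frac{\alpha\hbar}{mR^2}\le\Gamma\le x_2\,\frac{\alpha\hbar}{mR^2}\label{linear}
\end{equation}
with probability at least $1-\eta$. These numbers depend on $N$, $\rho_0$, $\eta$, and the geometry, but not on $\alpha$ or $d$. Because $\alpha_*\to0$ as $d\to0$, Eq.~\eqref{linear} extends to arbitrarily weak friction. In this regime it excludes every other power of $\alpha$, and every logarithmic factor in $\alpha$ or $R/d$.

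The half-life of the averaged curve $\langle N_v(t)\rangle$, which was used in Ref.~\cite{Kim16}, also lies between two such multiples of $1/\alpha$. Indeed, Eq.~\eqref{hist} with $k=1$ and Eq.~\eqref{tail} with $n=1$ give
\begin{equation}
1-\rho_0ND\gamma t\le\langle N_v(t)\rangle/N\le\rho_0e^{ND-\gamma t}.\label{mean}
\end{equation}

For small cores, $q\to1$, and the upper limit in the box becomes
\begin{equation}
\Gamma_{\max}=\frac{16}{e}\,\frac{\alpha\hbar N}{mR^2}.
\end{equation}
The probability of exceeding it by a factor $\lambda$ is at most $\rho_0\lambda^{-N/4}$. Correlations can thus raise the rate above the Langevin value by no more than a factor $8/e\approx2.9$ at large $N$.

For the parameters of Sec.~II, $\Gamma_{\max}/\alpha\approx90$~s$^{-1}$, compared with the simulated 38~s$^{-1}$. This comparison is only indicative, since the simulation had a hard wall and finite cores.

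\subsection{Late-time decay in the hard-wall trap}

In the hard-wall trap, the removal circle is not a streamline and the exit speed grows as $1/d$. We therefore do not obtain Eq.~\eqref{linear} with uniform constants. The expansion rate in Eq.~\eqref{div} is unaffected, however, and it fixes the late-time decay exactly.

\begin{theorem}
Take the standard ensemble in the hard-wall trap, with $Nd\le1/2$ and $Nd_0\le1$. For every $\alpha>0$, there are positive constants $A_1$ and $A_2$, independent of $t$, such that
\begin{equation}
A_1e^{-2\alpha t}\le\langle N_v(t)\rangle\le A_2e^{-2\alpha t}\qquad(t\ge0).
\end{equation}
\end{theorem}

{\it Proof.} A lower bound on all separations at the start of a stage bounds $H$ from above. As in Lemma~1, this gives a lower bound on the separations throughout that stage. There are at most $N$ stages, so all histories stay in a compact set on which $\mathbf b$ is bounded. The fluxes restricted to this set have finite bounds $f_c$. Equations~\eqref{D}--\eqref{tail} then hold with some finite $D$ and with $\gamma=2\alpha$. The case $n=1$ gives the upper bound.

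For the lower bound, we construct backward in time one history that ends with a single vortex at the center. Starting from that state, we insert vortices on the circle $r=a$ at the angles $\theta_l=\pi l/N$. Antivortices are inserted first, in the order $l=1,\dots,N/2$. Vortices follow, in the order $l=N-1,\dots,N/2+1$. An inserted vortex of sign $\sigma$ has radial velocity
\begin{equation}
\dot r=\frac1a\sum_js_j\partial_\theta G+\alpha\Big[\frac1d-\sigma\sum_js_j\partial_rG\Big].\label{radial}
\end{equation}

We evaluate this with the other vortices at their insertion points. On the circle, $G$ decreases with angular distance. Each new site lies at a larger angle than all antivortices already on the circle, and at a smaller angle than all vortices there. All angular differences are below $\pi$. The first sum in Eq.~\eqref{radial} is therefore nonnegative.

In the second sum, the central vortex has $|\partial_rG|=1/a$. A vortex at angular distance $\theta=\pi l/N$ has
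\begin{equation}
a|\partial_rG|=\frac{1-a^4}{2|1-a^2e^{i\theta}|^2}\le\frac{d\sqrt{4+d^2}\,N^2}{8l^2}.
\end{equation}
These terms sum to less than $dN^2$, counting both sides. The bracket in Eq.~\eqref{radial} thus exceeds $1/d-(1+dN^2)/a$. This is positive, since $d+N^2d^2\le1/2<a$. Every inserted vortex therefore moves strictly outward in forward time.

After each insertion we run time backward briefly, which carries the new vortex inside the circle. We choose each interval short enough that the earlier vortices remain inside and all the strict inequalities persist. The resulting initial state has separations larger than $1/N\ge d_0$, so it lies in the interior of the standard ensemble.

All removals in this history are transversal and occur at distinct times. At each of them, the change of variables in Lemma~1 is locally invertible, and discarding the removed vortex is a projection. Near this history, the survivor's position at the final time $t_f$ is consequently a smooth function of full rank of the initial state. Its probability density is then bounded below in a neighborhood of the center.

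A lone vortex obeys $\dot r=\alpha r/(1-r^2)$, so $\ln r-r^2/2-\alpha t$ is conserved. It survives until $t$ if $r(t_f)<a\,e^{-1/2-\alpha(t-t_f)}$. The area of this disk is proportional to $e^{-2\alpha t}$, which proves the lower bound. $\square$

The parameters of Ref.~\cite{Kim16} satisfy the hypotheses, with $Nd\approx0.25$ and $Nd_0\approx0.88$. If the rate equation $\dot N_v=-\Gamma_1N_v-\Gamma_2N_v^2$ of Ref.~\cite{Kwon14} is to describe the tail of the averaged curve in this model, its linear coefficient must be
\begin{equation}
\Gamma_1=\frac{2\alpha\hbar}{mR^2}\approx0.96\,\alpha~{\rm s}^{-1}.
\end{equation}
The outward spiral of a single vortex is well known~\cite{Fedichev99}. Theorem~2 adds that the preceding turbulent evolution cannot change the exponent, either by trapping several vortices or by focusing the last one onto the center.

\subsection{Effect of friction on evaporative heating}

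Without friction, $H$ is conserved between removals. The annihilation of a pair far from the edge and from the other vortices raises it by $\ln(R/d)+O(1)$. Evaporative heating then becomes arbitrarily strong for small cores. Friction removes this growth.

\begin{theorem}
In the box and the soft-edged trap, for all $\alpha>0$ and $E>0$,
\begin{equation}
P\Big[\sup_{t\ge0}H(t)\ge E\Big]\le\rho_0\,(CD)^Ne^{-E/N}.\label{heat}
\end{equation}
\end{theorem}

{\it Proof.} The supremum is attained initially or just after a removal. We integrate Eq.~\eqref{hist} over all waiting times and use Eq.~\eqref{D}. The state just after the $k$th removal is then dominated by a sum of uniform measures $\mu$ with total weight at most $\rho_0D^k$.

It remains to bound $\mu(H\ge E)$ for $1\le n\le N$ vortices. Since $V\le0$, we have $H\le\sum_{i<j}|G(\mathbf r_i,\mathbf r_j)|$. Divide the pairs into $n$ classes according to $i+j$ modulo $n$, and let $Y_p$ be the sum of $|G|$ over class $p$. The pairs in one class are disjoint, so they are independent under $\mu$. Moreover, $e^{|G|}\le C/r$ is integrable. By convexity,
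\begin{equation}
\int e^{H/n}d\mu\le\frac1n\sum_p\int e^{Y_p}d\mu\le C^n.
\end{equation}
Hence $\mu(H\ge E)\le C^Ne^{-E/N}$. Summing over $0\le k\le N$ gives Eq.~\eqref{heat}. $\square$

For $\alpha\ge\alpha_*$ and $Nd\le1$, the right side of Eq.~\eqref{heat} is bounded independently of $\alpha$ and $d$. At fixed $N$, the probability that $H$ ever reaches a fraction $\vartheta$ of the frictionless gain $\ln(R/d)$ from even one annihilation is $O[(d/R)^{\vartheta/N}]$. In the box, heating of that order with nonvanishing probability therefore requires
\begin{equation}
\alpha\ll N\left(\frac dR\right)^2\ln\frac Rd\label{need}
\end{equation}
as $d/R\to0$. This necessary condition is a partial answer to the temperature question raised in Ref.~\cite{Kim16}.

The statement is asymptotic in the core size. Equation~\eqref{heat} permits energies of order $N^2\ln N$, so it does not exclude moderate clustering at $N=32$. It also does not cover heating by exit through a hard wall, which has been identified as a source of order in flat traps~\cite{Kanai21}.

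\section{Summary}

We bounded the probability of every decay history of the dissipative point-vortex model by an explicit product measure. In a periodic box and in a soft-edged trap, the bound shows that $\Gamma$ lies, with high probability, between two fixed multiples of $\alpha$ above a threshold that vanishes with the core size. In the same regime, evaporative heating stays bounded. In the hard-wall trap of Ref.~\cite{Kim16}, the late-time decay rate is exactly $2\alpha\hbar/mR^2$.

Three points remain open. Our upper bound on $\Gamma/\alpha$ has the expected linear dependence on $N$, but the lower bound is only of order $1/\ln N$. We have not shown that $\Gamma/\alpha$ converges at weak friction. Finally, it is not known whether a hard wall preserves the linear law for the half-life when $\alpha$ and $d/R$ both tend to zero.

\end{document}
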